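\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ef}{E^0_{\mathrm{fin}}}
\newcommand{\Ec}{E^0_{\mathrm{cyc}}}

\begin{document}

\title{Locally Compact Graph Inverse Semigroups\\ and Their Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The graph inverse semigroup $G(E)$ of a finite directed graph $E$ has only one locally compact Hausdorff semigroup topology, and the infinite graphs with this property are known. We describe all the locally compact Hausdorff topologies on $G(E)$ in which multiplication is separately or jointly continuous, for an arbitrary graph $E$, and we compute exactly how many there are. For finite $E$, the separately continuous ones correspond to the hereditary sets of vertices that can be reached from cycles, which answers a question of Bardyla. We also determine which nonzero elements of $G(E)$ are isolated in every $T_1$ semigroup topology. Finally, for a class of graphs that includes the finite ones, we find all the locally compact Hausdorff topological inverse semigroups in which $G(E)$ is dense.
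\end{abstract}

\section{Introduction}

The \emph{graph inverse semigroup} $G(E)$ of a directed graph $E$ consists of a zero and the pairs of paths in $E$ that end at the same vertex. These semigroups go back to Ash/Hall~\cite{AH}. They include the polycyclic monoids $P_n$, where $P_1$ is the bicyclic monoid with a zero adjoined. Extending work of Eberhart/Selden~\cite{ES} on the bicyclic monoid, Mesyan/Mitchell/Morayne/P\'eresse proved that the nonzero elements of $G(E)$ are isolated in every Hausdorff semigroup topology, and that for finite $E$ every locally compact Hausdorff semigroup topology on $G(E)$ is discrete \cite[Theorems 3 and 10]{MMMP}.

Both theorems have since been strengthened. Bardyla~\cite{B3} showed that the first needs only separate continuity of multiplication, or \emph{shift-continuity}. The second was extended to infinitely generated polycyclic monoids by Bardyla/Gutik~\cite{BG1}, and Bardyla~\cite{B2} then characterized the graphs for which its conclusion holds. Moreover, a locally compact Hausdorff shift-continuous topology on $G(E)$ is known to be compact or discrete when $G(E)=P_1$ (Gutik~\cite{Gutik}), when $G(E)$ is any polycyclic monoid~\cite{B1}, and when $E$ is strongly connected with finitely many vertices~\cite{B3}. These results identify graphs that admit only the obvious topologies, but do not describe the topologies available for other graphs.

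Our main result is such a description, with no hypothesis on $E$ (Theorem~\ref{main}). Every locally compact Hausdorff shift-continuous topology on $G(E)$ comes from an ideal by adding and removing finite sets, in such a way that each element of $G(E)$ respects all but finitely many of the changes. The semigroup topologies come from the zero ideal, subject to two algebraic conditions. For finite graphs, and more generally for those characterized in~\cite{B2}, this leaves one shift-continuous topology for each hereditary set of vertices reachable from cycles (Corollary~\ref{finite-case}). We then give a formula, valid for every graph, for the number of locally compact Hausdorff semigroup topologies (Theorem~\ref{count}). The theorems of \cite{MMMP} and \cite{B2} on local compactness concern the case where this number is $1$. We also find the graphs for which the compact-or-discrete dichotomy holds (Corollary~\ref{dichotomy}), and so answer the question that ends~\cite{B3} in the negative.

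Two further results relax other hypotheses of the theorems in~\cite{MMMP}. First, we determine exactly when ``Hausdorff'' can be replaced by ``$T_1$'' (Theorem~\ref{T1}). Second, we assume only that $G(E)$ is dense in a locally compact Hausdorff topological inverse semigroup $S$. For every graph we determine the multiplication of $S$ and the topology of $S\setminus\{0\}$, and for the graphs of~\cite{B2} we show that $0$ is isolated, which completes the classification in that case (Theorem~\ref{closure}). The closures of this kind of the bicyclic monoid were described in~\cite{ES}.

\section{Preliminaries}

\subsection{Semigroups and Topology}

A topology on a semigroup is \emph{shift-continuous} if all left and right translations are continuous, and is a \emph{semigroup topology} if multiplication is jointly continuous. A semigroup topology on an inverse semigroup $S$ is an \emph{inverse semigroup topology} if inversion is continuous as well, and then $S$ is a \emph{topological inverse semigroup}. An element $\mu$ of a semigroup \emph{stabilizes} a subset $U$ if $\mu U\cup U\mu\subseteq U$.

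``Almost all'' means all but finitely many, and $A=^*B$ means that the symmetric difference $A\triangle B$ is finite. Finite sets count as countable, and $0\in\N$.

\subsection{Graphs}

A \emph{graph} $E=(E^0,E^1,r,s)$ has vertex set $E^0$, edge set $E^1$, and range and source maps $r,s:E^1\to E^0$. Both sets may have any cardinality. A \emph{path} $x$ is a vertex or a sequence $e_1\dots e_n$ of edges with $r(e_i)=s(e_{i+1})$. Its source, range, and length are denoted by $s(x)$, $r(x)$, and $|x|$. It is \emph{closed} if $|x|>0$ and $s(x)=r(x)$. If $y=xu$, then $x$ is a \emph{prefix} of $y$, and two paths are \emph{comparable} if one is a prefix of the other. We write $v\geq w$ if there is a path from $v$ to $w$.

The inverse semigroup $G(E)$ consists of $0$ and the symbols $xy^{-1}$, where $x,y$ are paths with $r(x)=r(y)$. Here $(xy^{-1})^{-1}=yx^{-1}$, and
$$xy^{-1}\cdot tz^{-1}=\begin{cases} xuz^{-1} & \text{if } t=yu,\\ x(zu)^{-1} & \text{if } y=tu,\\ 0 & \text{if $y$ and $t$ are not comparable.}\end{cases}$$
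A path $x$ is identified with $xr(x)^{-1}$. Thus the nonzero elements of $pG(E)$, for a path $p$, are the $xy^{-1}$ such that $p$ is a prefix of $x$. The monoid $P_n$ arises from the graph with one vertex and $n$ loops.

For $v\in E^0$, let $I_v$ be the set of paths with range $v$, and let $D_v=\{xy^{-1}:x,y\in I_v\}$. A set $H\subseteq E^0$ is \emph{hereditary} if $v\in H$ and $v\geq w$ imply $w\in H$. By the multiplication rule, the ideals of $G(E)$ are the sets $J_H=\{0\}\cup\bigcup_{v\in H}D_v$ with $H$ hereditary. Put
\begin{align*}
\Ef&=\{v\in E^0: I_v \text{ is finite}\},\\
\Ec&=\{v\in E^0: s(c)\geq v \text{ for some closed path } c\},\\
\Omega&=E^0\cup\{e\in E^1: s(e)\in\Ef,\ r(e)\notin\Ef\}.
\end{align*}
The sets $\Ec\subseteq E^0\setminus\Ef$ are both hereditary. In this notation, the main theorem of~\cite{B2} says that $G(E)$ has no non-discrete locally compact Hausdorff semigroup topology if and only if $\Omega$ is finite.

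To each $p\in\Omega$ we attach a set $\Pi_p$ of paths. It is empty if $p\in\Ef$, it consists of the paths with source $p$ if $p\in E^0\setminus\Ef$, and it consists of the paths with a prefix in $I_{s(p)}p$ if $p$ is an edge. So $\Pi_p$ is the set of extensions of finitely many paths with range $r(p)$, and every path with range outside $\Ef$ lies in exactly one $\Pi_p$.

\begin{lemma}\label{basic}
Let $E$ be a graph.
\begin{enumerate}
\item[$(1)$] If $\mu,\nu\in G(E)$ and $\nu\neq0$, then the equations $\mu\rho=\nu$ and $\rho\mu=\nu$ each have finitely many solutions $\rho\in G(E)$.
\item[$(2)$] If $v\in E^0\setminus(\Ef\cup\Ec)$, then $r(p)\geq v$ for infinitely many $p\in\Omega$.
\item[$(3)$] If $\Omega$ is finite, then $E^0=\Ef\cup\Ec$, and there are finitely many paths $q$ with $r(q)\in\Ec$ such that the sets $qG(E)$ cover almost all of $G(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
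(1) This is \cite[Lemma 1(2)]{MMMP}.

\medskip

(2) Suppose not. Then $V=\{w\in E^0:w\geq v\}$ is finite, and none of its elements lies on a closed path. Choose a $\geq$-maximal element $w$ of $V\setminus\Ef$. Every edge with range $w$ has its source in $\Ef$, and so belongs to $\Omega$. There are therefore finitely many such edges, and $I_w$ is finite, a contradiction.

\medskip

(3) The first claim follows from (2). The set $\bigcup_{v\in\Ef}D_v$ is finite, and every other nonzero element $xy^{-1}$ has $x$ in one of the finitely many sets $\Pi_p$. This gives the second claim.
\end{proof}

\section{Isolated Points}

By \cite[Theorem 4]{B3}, every nonzero element of $G(E)$ is isolated in every Hausdorff shift-continuous topology. We first determine where the Hausdorff property is needed in this statement. The two halves of the proof develop Lemma~2 and Example~4 of~\cite{MMMP}, respectively. Non-discrete $T_1$ inverse semigroup topologies on the bicyclic monoid were constructed by Chornenka/Gutik~\cite{CG}.

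\begin{theorem}\label{T1}
Let $E$ be a graph, $v\in E^0$, and $\mu\in D_v$. The following are equivalent.
\begin{enumerate}
\item[$(1)$] $\mu$ is isolated in every $T_1$ shift-continuous topology on $G(E)$.
\item[$(2)$] $\mu$ is isolated in every $T_1$ inverse semigroup topology on $G(E)$ that has a base of compact open sets.
\item[$(3)$] $v\geq w$ for some vertex $w$ that emits either no edges or at least two.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (3), and take a $T_1$ shift-continuous topology. If $w$ emits no edges, then $\{w\}=\{\rho:w\rho w\neq0\}$. If $w$ emits distinct edges $e$ and $f$, then
$$\{w\}=\{\rho: e^{-1}\rho,\ f^{-1}\rho,\ \rho e,\ \rho f \text{ are all nonzero}\}.$$
Either way, $\{w\}$ is open. Write $\mu=xy^{-1}$, and let $u$ be a path from $v$ to $w$. Then $\{\rho:(xu)^{-1}\rho yu=w\}$ is an open neighborhood of $\mu$, which is finite by Lemma~\ref{basic}(1). This proves (1).

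Now suppose that (3) fails, so that each vertex in the hereditary set $H=\{w:v\geq w\}$ emits exactly one edge. For $n\in\N$ and $\rho=pq^{-1}\in J_H\setminus\{0\}$, let
$$U_n(\rho)=\{\rho\}\cup\{pu(qu)^{-1}:s(u)=r(p),\ |u|\geq n\},$$
and let $U_n(\rho)=\{\rho\}$ for all other $\rho$. If $\sigma\in U_n(\rho)$, then $U_n(\sigma)\subseteq U_n(\rho)$. So these sets form open neighborhood bases for a topology, which is $T_1$ because $\bigcap_nU_n(\rho)=\{\rho\}$. Each $U_n(\rho)$ is compact, since $U_n(\rho)\setminus U_m(\rho)$ is always finite. Inversion is continuous, and $\mu$ is not isolated. To contradict (2), it remains to check that multiplication is continuous at each pair $(\rho,\sigma)$.

If $\rho\sigma=0$, then $U_0(\rho)U_0(\sigma)=\{0\}$. Otherwise write $\rho=pq^{-1}$, $\sigma=tz^{-1}$, and $\rho\sigma=ab^{-1}$, where by symmetry $q$ is a prefix of $t$. Let $\rho'=pu(qu)^{-1}\in U_m(\rho)$ and $\sigma'=tu'(zu')^{-1}\in U_m(\sigma)$, with $(\rho',\sigma')\neq(\rho,\sigma)$. Then $\rho$ or $\sigma$ is in $J_H$, and hence so is $\rho\sigma$. The paths $qu$ and $tu'$ are comparable, since either $|u|=0$, or $r(q)\in H$ and any two paths starting at $r(q)$ are comparable. By the multiplication rule, $\rho'\sigma'=au''(bu'')^{-1}$ for some path $u''$, where $pu$ is a prefix of $au''$ and $zu'$ is a prefix of $bu''$. As $\max\{|u|,|u'|\}\geq m$, we get $|u''|\geq m-|a|-|b|$. Thus $U_m(\rho)U_m(\sigma)\subseteq U_n(\rho\sigma)$ whenever $m\geq n+|a|+|b|$.
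\end{proof}

A $T_1$ topology on $G(E)$ in which all nonzero points are isolated is Hausdorff. So for a finite graph, \cite[Theorem 10]{MMMP} remains true with ``$T_1$'' in place of ``Hausdorff'' exactly when (3) holds at every vertex, that is, when every cycle has an exit.

\section{Local Compactness}

Given $A\subseteq G(E)$ with $0\in A$, let $\OO_A$ be the topology in which every nonzero point is isolated, and a set containing $0$ is open if and only if it contains almost all of $A$. This topology is locally compact and Hausdorff, and $\OO_A=\OO_B$ if and only if $A=^*B$. We call $A$ an \emph{almost ideal} if $0\in A$ and, for each $\mu\in G(E)$, we have $\mu\rho,\rho\mu\in A$ for almost all $\rho\in A$. By Lemma~\ref{basic}(1), this property is unaffected by adding or removing finitely many nonzero elements.

We need three lemmas. The first is implicit in \cite{B2,B3}.

\begin{lemma}\label{dictionary}
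The locally compact Hausdorff shift-continuous topologies on $G(E)$ are precisely the topologies $\OO_A$, where $A$ is an almost ideal.
\end{lemma}

\begin{proof}
In such a topology the nonzero points are isolated, by \cite[Theorem 4]{B3}. So if $A$ is a compact neighborhood of $0$, then every neighborhood of $0$ contains almost all of $A$, and the topology is $\OO_A$. By Lemma~\ref{basic}(1), a translation is continuous in $\OO_A$ if and only if it maps almost all of $A$ into $A$.
\end{proof}

Let $A$ be an almost ideal, with characteristic function $\chi$. If $p,q$ are paths with range $a$, then left multiplication by $qp^{-1}$ and by $pq^{-1}$ interchanges $p\rho$ and $q\rho$. This observation and its dual give
\begin{equation}\label{prefix}
\begin{aligned}
\chi(p\rho)&=\chi(q\rho) &&\text{for almost all } \rho\in aG(E),\\
\chi(\rho p^{-1})&=\chi(\rho q^{-1}) &&\text{for almost all } \rho\in G(E)a.
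\end{aligned}
\end{equation}
In particular, for each fixed $y\in I_v$,
\begin{equation}\label{rows}
\chi(xy^{-1})=\chi(x)\ \text{ and }\ \chi(yx^{-1})=\chi(x^{-1})\quad\text{for almost all } x\in I_v.
\end{equation}
Call a vertex $v$ \emph{balanced} if $I_v$ is infinite and there is $\epsilon(v)\in\{0,1\}$ such that $\chi(x)=\chi(x^{-1})=\epsilon(v)$ for almost all $x\in I_v$. Call $\rho\in D_v$ \emph{typical} if $v$ is balanced and $\chi(\rho)=\epsilon(v)$, and \emph{atypical} otherwise.

Finally, call a set $N\subseteq G(E)\setminus\{0\}$ \emph{thin} if, for every path $p$, the set $N\cap(pG(E)\cup G(E)p^{-1})$ is finite when $r(p)\in\Ec$, and countable when $r(p)\notin\Ef$.

\begin{lemma}\label{thin}
Let $A$ be an almost ideal of $G(E)$. A vertex $v$ is balanced whenever $v\in\Ec$ or $I_v$ is uncountable, and the set of atypical elements is thin.
\end{lemma}

\begin{proof}
\emph{Step 1: Vertices in $\Ec$.} Let $v\in\Ec$. Take any closed paths $c,d$ and any $x,y\in I_v$ with $s(x)=s(c)$ and $s(y)=s(d)$, and put $f(m,n)=\chi(c^mx(d^ny)^{-1})$. By \eqref{prefix},
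$$f(m+1,n)=f(m,n)=f(m,n+1)$$
for almost all $(m,n)\in\N^2$. The grid $\N^2$ stays connected when a square $[0,k]^2$ is removed, so $f$ is constant outside a finite set. By \eqref{rows}, this constant is the eventual value both of $\chi(c^mx)$ and of $\chi((d^ny)^{-1})$. Hence it depends on neither $(d,y)$ nor $(c,x)$, and we denote it by $\delta(v)$.

Now let $c$ be a closed path with source $a$, and suppose that $\rho=xy^{-1}\in aG(E)$ satisfies $\chi(\rho)\neq\delta(r(x))$. By \eqref{rows}, $\chi(c^m\rho)=\chi(c^mx)=\delta(r(x))$ for large $m$. So some $\sigma=c^m\rho$ satisfies $\chi(c\sigma)\neq\chi(\sigma)$. By \eqref{prefix} there are finitely many such $\sigma\in aG(E)$, and each arises from finitely many $\rho$. Thus $\chi(xy^{-1})=\delta(r(x))$ for almost all $xy^{-1}\in aG(E)$.

If $r(p)\in\Ec$, choose a path $q$ from such a vertex $a$ to $r(p)$. Since $qG(E)\subseteq aG(E)$, \eqref{prefix} gives the same conclusion for $pG(E)$, and by symmetry it holds for $G(E)p^{-1}$. Taking $p=v$ shows that each $v\in\Ec$ is balanced, with $\epsilon(v)=\delta(v)$. This also proves the finiteness condition in the definition of a thin set.

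\medskip

\emph{Step 2: Uncountable $I_v$.} Let $Y\subseteq I_v$ be countably infinite. By \eqref{rows}, all but countably many $x\in I_v$ satisfy $\chi(xy^{-1})=\chi(x)$ for every $y\in Y$. For each such $x$, \eqref{rows} also gives $\chi(y^{-1})=\chi(xy^{-1})=\chi(x)$ for almost all $y\in Y$. As $Y$ was arbitrary, $\chi(y^{-1})$ takes a single value $\epsilon$ for almost all $y\in I_v$, and $\chi(x)=\epsilon$ for uncountably many $x\in I_v$. By symmetry $\chi(x)$ also takes a single value for almost all $x\in I_v$, so $v$ is balanced.

\medskip

\emph{Step 3: Countability.} By \eqref{prefix} and symmetry, it suffices to show that $aG(E)$ contains only countably many atypical elements for each vertex $a\notin\Ef$. Choose a countably infinite $W\subseteq I_a$. Let $Z$ be the set of nonzero $\rho\in aG(E)$ such that $\chi(w\rho)\neq\chi(\rho)$ or $\chi(\rho^{-1}w^{-1})\neq\chi(\rho^{-1})$ for some $w\in W$. By \eqref{prefix}, $Z$ is countable. If $xy^{-1}\in aG(E)\setminus Z$, then \eqref{rows} gives
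\begin{equation}\label{limit}
\chi(xy^{-1})=\chi(wx)\ \text{ and }\ \chi(yx^{-1})=\chi((wx)^{-1})\quad\text{for almost all } w\in W.
\end{equation}
Hence $xy^{-1}$ is typical, provided that $r(x)$ is balanced.

Suppose that $a\geq v$ and $D_v\cap Z=\emptyset$, and fix a path $x$ from $a$ to $v$. By \eqref{limit}, neither $\chi(xy^{-1})$ nor $\chi(yx^{-1})$ depends on $y\in I_v$, so both equal $\chi(xx^{-1})$. By \eqref{rows}, $v$ is balanced. Thus only countably many vertices $v$ with $a\geq v$ are unbalanced, and for each of them $D_v$ is countable, by Step 2. These sets $D_v$, together with $Z$, contain all the atypical elements of $aG(E)$.
\end{proof}

\begin{lemma}\label{partition}
Every thin set $N$ has a partition into finite sets with the following property. For each $e\in E^1$ there are only finitely many $\rho\in N$ such that one of $e\rho$, $e^{-1}\rho$, $\rho e$, $\rho e^{-1}$ lies in $N$ but not in the part containing $\rho$.
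\end{lemma}

\begin{proof}
Call an unordered pair of nonzero elements an \emph{$e$-link} if it has one of these forms:
\begin{enumerate}
\item[(a)] $\{\rho,e\rho\}$ or $\{\rho,\rho e^{-1}\}$;
\item[(b)] $\{x,xe\}$ or $\{x^{-1},(xe)^{-1}\}$, where $x\in I_{s(e)}$.
\end{enumerate}
Each of the four products in the statement is either zero or forms an $e$-link with $\rho$. From now on we consider only links contained in $N$, and we seek a partition that splits finitely many $e$-links for each $e$.

For fixed $e$, each element lies in finitely many $e$-links, and each $e$-link meets $r(e)G(E)\cup G(E)r(e)$. So there are finitely many $e$-links if $r(e)\in\Ec$, and countably many if $r(e)\notin\Ef$. Also, there are finitely many $e$-links of type (b) if $s(e)\in\Ef$. We therefore need only deal with the following two kinds. An $e$-link is \emph{light} if it has type (a) and $r(e)\in\Ef$. It is \emph{heavy} if $r(e)\notin\Ef\cup\Ec$, and either it has type (a) or $s(e)\notin\Ef$.

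For $\Gamma\subseteq E^1$, define the \emph{$\Gamma$-components} to be the connected components of $N$ with respect to all the light links and the heavy $e$-links with $e\in\Gamma$. We claim that they are finite when $\Gamma$ is finite. Given $xy^{-1}\in N$, take a finite subgraph containing $x$, $y$, and $\Gamma$, and add to it all paths that end at those of its vertices lying in $\Ef$. The resulting subgraph $F$ is finite and contains every edge with range in $F^0\cap\Ef$. So the $\Gamma$-component of $xy^{-1}$ lies in $G(F)$. Crossing a light or heavy link inserts or deletes an edge with range outside $\Ec$, so the number of occurrences of edges with range in $\Ec$ is constant on the component. The other edges cannot occur twice in a path. Hence the paths appearing in the component have bounded length, proving the claim.

Next, each $\rho=xy^{-1}\in N$ lies in a heavy $e$-link for only countably many $e$. Indeed, if $\rho$ lies in a heavy link, then $r(x)\notin\Ef$. The other end then belongs to the countable set $N\cap(xG(E)\cup G(E)y^{-1})$, unless it is obtained by deleting the last edge of $x$ or $y$. Moreover, $e$ occurs in one of the two ends.

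Declare two elements of $N$ to be related if they form a light link, or if for some $e$ each of them lies in a heavy $e$-link. By the above, each element is related to countably many others, so the equivalence relation that this generates has countable classes. Fix a class $K$. Choose finite sets $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ whose union is the set of edges $e$ having a heavy $e$-link in $K$. By the claim, there are finite sets $K_0\subseteq K_1\subseteq\cdots$ with union $K$, such that each $K_n$ is a union of $\Gamma_n$-components. Partition $K$ into the nonempty sets among $K_0$ and the $K_{n+1}\setminus K_n$, and do likewise for every class.

No light link is split. For a given $e$, all heavy $e$-links lie in a single class $K$, and if $e\in\Gamma_m$, then those that are split must meet the finite set $K_m$.
\end{proof}

We can now describe all the topologies in question.

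\begin{theorem}\label{main}
Let $E$ be any graph.
\begin{enumerate}
\item[$(1)$] The locally compact Hausdorff shift-continuous topologies on $G(E)$ are precisely the topologies $\OO_A$ with
$$A=\Big(J\setminus\bigcup_{i\in\Lambda}C_i\Big)\cup\bigcup_{i\in\Lambda}B_i,$$
where $J$ is an ideal, the sets $B_i\subseteq G(E)\setminus J$ and $C_i\subseteq J\setminus\{0\}$ are finite and pairwise disjoint, and each element of $G(E)$ stabilizes $B_i\cup\{0\}$ and $J\setminus C_i$ for almost all $i\in\Lambda$.
\item[$(2)$] The locally compact Hausdorff semigroup topologies on $G(E)$ are precisely those having such a description in which $J=\{0\}$, the set $A$ is a subsemigroup, and $A\cap A^{-1}\cap I_v$ is finite for every $v\in E^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $A$ have the stated form, and let $\mu\in G(E)$. Discarding finitely many indices changes $A$ by a finite set and produces a set stabilized by $\mu$. So $A$ is an almost ideal, and Lemma~\ref{dictionary} applies.

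Conversely, let $A$ be an almost ideal, and put
$$H=\{v\in E^0:A\cap(I_v\cup I_v^{-1})\text{ is infinite}\}.$$
Multiplying $I_{s(e)}$ on the right by $e$, and $I_{s(e)}^{-1}$ on the left by $e^{-1}$, shows that $H$ is hereditary. Let $J=J_H$ and $N=A\triangle J$. A balanced vertex $v$ is in $H$ exactly when $\epsilon(v)=1$, so $N$ consists of atypical elements, and is thin by Lemma~\ref{thin}. Let $(F_i)_{i\in\Lambda}$ be the partition of $N$ from Lemma~\ref{partition}, and put $B_i=F_i\setminus J$ and $C_i=F_i\cap J$. Then $A$ is given by the displayed formula.

The elements satisfying the stabilization condition form a subsemigroup, which contains $0$ and the vertices. So we need only consider $\mu\in\{e,e^{-1}\}$ with $e\in E^1$, and by symmetry only left multiplication.

If $\rho\in D_v$, then $\mu\rho\in D_v\cup\{0\}$, unless $\mu=e^{-1}$ and $\rho\in I_{s(e)}^{-1}$. By the definition of $H$, only finitely many elements of $A\setminus J$ lie in $I_{s(e)}^{-1}$. Hence for almost all $\rho\in A\setminus J$, the product $\mu\rho$ is zero or lies in $A\setminus J$. In the latter case it lies in the same part as $\rho$, with finitely many further exceptions. Thus $\mu B_i\subseteq B_i\cup\{0\}$ for almost all $i$.

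Now suppose that $\rho\in J\setminus C_i$ and $\mu\rho\in C_i$. Then either $\rho\in A$ and $\mu\rho\notin A$, or $\rho$ and $\mu\rho$ lie in different parts of $N$. There are finitely many such $\rho$, and each determines $i$. Thus $\mu(J\setminus C_i)\subseteq J\setminus C_i$ for almost all $i$.

\medskip

(2) Suppose that $\OO_A$ is a semigroup topology. As $A$ is compact and open, $\{\rho\in A:\rho A\subseteq A\}$ is an open subsemigroup containing $0$. It contains almost all of $A$, so we may assume that $A$ itself is a subsemigroup. If $A\cap A^{-1}\cap I_v$ contained distinct paths $x_0,x_1,\dots$, then $x_n\to0$ and $x_n^{-1}\to0$, which is impossible since $x_n^{-1}x_n=v$. In particular, $\epsilon(v)=0$ for every balanced $v$, and so $A\setminus\{0\}$ is thin, by Lemma~\ref{thin}. Since $A$ is an almost ideal, the parts given by Lemma~\ref{partition} serve as the sets $B_i$, with $J=\{0\}$.

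Conversely, let $A$ be as stated. By (1), $\OO_A$ is shift-continuous, and nonzero points are isolated, so only continuity at $(0,0)$ is in question. Since $AA\subseteq A$, it suffices to show that each nonzero $xz^{-1}$ has finitely many factorizations $\alpha\beta$ with $\alpha,\beta\in A$. Up to symmetry, such a factorization has the form $\alpha=x'y^{-1}$, $\beta=yuz^{-1}$, with $x=x'u$. Fix one of the finitely many pairs $(x',u)$. For almost all of the paths $y$ that occur, both $x^{-1}\alpha=(yu)^{-1}$ and $\beta z=yu$ belong to $A$. As $A\cap A^{-1}\cap I_{r(x)}$ is finite, only finitely many $y$ occur.
\end{proof}

When $\Omega$ is finite, the sets $B_i$ and $C_i$ are not needed.

\begin{corollary}\label{finite-case}
Suppose that $\Omega$ is finite, as it is for every finite graph. Then $H\mapsto\OO_{J_H}$ is a bijection from the hereditary subsets of $\Ec$ to the locally compact Hausdorff shift-continuous topologies on $G(E)$. Inversion is continuous in all these topologies, and only the discrete one, given by $H=\emptyset$, is a semigroup topology.
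\end{corollary}

\begin{proof}
Let $A$ be an almost ideal. By Lemmas~\ref{basic}(3) and~\ref{thin}, the balanced vertices are those in $\Ec$, and almost all elements are typical. So $A=^*J_H$ for the hereditary set $H=\{v\in\Ec:\epsilon(v)=1\}$. Distinct sets $H$ give distinct topologies, since $D_v$ is infinite for $v\in\Ec$. Inversion is continuous because $J_H^{-1}=J_H$. Finally, if $v\in H$ and $x_0,x_1,\ldots\in I_v$ are distinct, then $x_n\to0$ and $x_n^{-1}\to0$, while $x_n^{-1}x_n=v$.
\end{proof}

For other graphs even a semigroup topology can have discontinuous inversion.

\begin{example}
Let $E$ have two vertices $v,w$ and edges $x_1,x_2,\dots$ from $v$ to $w$, and put $x_0=w$. Let $B_n=\{x_mx_n^{-1}:m\leq n\}$ and $A=\{0\}\cup\bigcup_{n\in\N}B_n$. Both $x_k$ and $x_k^{-1}$ stabilize $B_n\cup\{0\}$ for $n>k$. Also, $A$ is a subsemigroup whose only path is $w$. By Theorem~\ref{main}(2), $\OO_A$ is a locally compact Hausdorff semigroup topology. In it $x_n^{-1}\to0$, but $x_n\not\to0$.
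\end{example}

\section{The Number of Topologies}

For $p\in\Omega$, let $\lambda_p$ be one plus the number of paths with source $r(p)$. Note that $\lambda_p\geq2$, and that $r(q)\geq r(p)$ implies $\lambda_q\geq\lambda_p$. Define the cardinal
$$\kappa(E)=\min\Big\{\prod_{p\in\Omega\setminus\Phi}\lambda_p:\Phi\subseteq\Omega\text{ is finite}\Big\}.$$
Thus $\kappa(E)=1$ if $\Omega$ is finite, and $\kappa(E)\geq2^{|\Omega|}$ otherwise.

\begin{lemma}\label{cardinal}
Suppose that $\Omega$ is infinite, and let $\Phi$ be the set of $p\in\Omega$ such that $\lambda_q\geq\lambda_p$ for only finitely many $q\in\Omega$. Then $\Phi$ is finite, and $\kappa(E)=\prod_{p\notin\Phi}\lambda_p=\kappa(E)^{\aleph_0}$. Moreover, the Cartesian product $\prod_{p\in\Omega}\lambda_p$ contains $\kappa(E)$ functions, any two of which differ in infinitely many places.
\end{lemma}

\begin{proof}
If $\Phi\neq\emptyset$, then considering $p\in\Phi$ with $\lambda_p$ least shows that $\Phi$ is finite. If $\lambda_p$ attains a maximum on $\Omega'=\Omega\setminus\Phi$, then it does so infinitely often. So $\Omega'$ can be well-ordered, with no last element, in such a way that $\lambda_p$ is nondecreasing. Hence $\Omega'$ is a disjoint union of sequences $(p_n)_{n\in\N}$ along which $\lambda_p$ is nondecreasing. Setting $g(p_n,k)=p_{2^k(2n+1)}$ on each of them defines an injection $g:\Omega'\times\N\to\Omega'$ with $\lambda_{g(p,k)}\geq\lambda_p$. Therefore $\kappa=\prod_{p\in\Omega'}\lambda_p$ satisfies $\kappa^{\aleph_0}=\kappa$.

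For $f\in\prod_{p\in\Omega'}\lambda_p$, let $\hat f(g(p,k))=f(p)$, and let $\hat f$ be $0$ elsewhere on $\Omega$. These $\kappa$ functions pairwise differ in infinitely many places. In particular, they remain distinct when finitely many coordinates are deleted, and so $\kappa=\kappa(E)$.
\end{proof}

The lower bound in the next proof elaborates the two constructions of non-discrete topologies in~\cite{B2}.

\begin{theorem}\label{count}
For every graph $E$, there are exactly $\kappa(E)$ locally compact Hausdorff semigroup topologies on $G(E)$. The same is true of locally compact Hausdorff inverse semigroup topologies and, when $\Omega$ is infinite, of locally compact Hausdorff shift-continuous topologies.
\end{theorem}

\begin{proof}
By Corollary~\ref{finite-case}, we may assume that $\Omega$ is infinite. Write $\kappa=\kappa(E)$.

We first construct $\kappa$ inverse semigroup topologies. By Lemma~\ref{cardinal}, $\prod_{p\in\Omega}\lambda_p$ has at least $\kappa$ classes modulo finite changes. As $\kappa$ is infinite, the same holds for $\prod_{p\in\Sigma}\lambda_p$, where $\Sigma$ is one of $E^0$ and $\Omega\cap E^1$. We regard an element of this product as a choice of a set $P\subseteq\Sigma$ and, for each $p\in P$, of a path $x_p$ with prefix $p$. Put
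$$B_p=\begin{cases}\{x_px_p^{-1}\} & \text{if } \Sigma=E^0,\\ \{ux_p(u'x_p)^{-1}:u,u'\in I_{s(p)}\} & \text{if } \Sigma=\Omega\cap E^1,\end{cases}$$
and $A=\{0\}\cup\bigcup_{p\in P}B_p$. In the first case the paths $x_p$ have distinct sources, and so are pairwise incomparable. In the second case the paths $ux_p$ are pairwise incomparable, because $p$ is the first edge of $ux_p$ with range outside $\Ef$. Thus the $B_p$ are disjoint, each $B_p\cup\{0\}$ is a finite inverse subsemigroup, and $B_pB_q=\{0\}$ for $p\neq q$.

For $e\in E^1$, both $e$ and $e^{-1}$ stabilize $B_p\cup\{0\}$ unless $p\in\{s(e),r(e),e\}$. So $A$ is an almost ideal. Omitting finitely many of the $B_p$ from $A$ gives a base of neighborhoods of $0$ consisting of inverse subsemigroups, so $\OO_A$ is an inverse semigroup topology. Two choices that differ in infinitely many places give sets $A$ that differ in infinitely many idempotents $x_px_p^{-1}$, and hence give distinct topologies.

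It remains to show that there are at most $\kappa$ almost ideals modulo $=^*$. Let $V$ be the set of vertices $v$ with $I_v$ uncountable. By Lemma~\ref{thin}, an almost ideal $A$ is determined by its intersection with $\bigcup_{v\notin V}D_v$, the function $\epsilon$ on $V$, and the thin set $N$ of atypical elements in $\bigcup_{v\in V}D_v$. There are at most $2^{|\Omega|}\leq\kappa$ possibilities for the first two.

If $xy^{-1}\in N$, then each of $x,y$ lies in some $\Pi_p$. Since $N$ is thin, for each $p$ only countably many $xy^{-1}\in N$ have $x$ or $y$ in $\Pi_p$, and only finitely many do if $r(p)\in\Ec$. Let $\Phi$ be as in Lemma~\ref{cardinal}. If $p\in\Phi$ and $\Pi_p\neq\emptyset$, then $r(p)\in\Ec$, by Lemma~\ref{basic}(2). So after deleting finitely many elements of $N$, we have $N\subseteq QQ^{-1}$, where $Q=\bigcup_{p\notin\Phi}Q_p$ and each $Q_p\subseteq\Pi_p$ is countable. There are at most $\prod_{p\notin\Phi}\lambda_p^{\aleph_0}=\kappa^{\aleph_0}=\kappa$ choices for $Q$. As $|Q|\leq|\Omega|$, each leaves at most $2^{|\Omega|}\leq\kappa$ choices for $N$.
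\end{proof}

\begin{corollary}\label{dichotomy}
Every locally compact Hausdorff shift-continuous topology on $G(E)$ is compact or discrete if and only if $\Omega$ is finite and $v\geq w$ for all $v,w\in\Ec$.
\end{corollary}

\begin{proof}
The topology $\OO_A$ is compact exactly when $A=^*G(E)$, so the dichotomy allows at most two topologies. By Theorem~\ref{count}, this forces $\Omega$ to be finite. In that case $H=\emptyset$ and $H=\Ec$ give the discrete and the compact topology in Corollary~\ref{finite-case}. The stated condition says that $\Ec$ has no other hereditary subsets.
\end{proof}

Bardyla~\cite{B3} asked whether the dichotomy holds whenever $\Omega$ is finite and $E$ is not the disjoint union of two graphs with infinite graph inverse semigroups. It does not. The connected graph consisting of a loop at $v$ and one edge from $v$ to a second vertex $w$ has exactly three such topologies, and $\OO_{J_{\{w\}}}$ is neither compact nor discrete.

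\section{Closures}

We now ask only that $G(E)$ be dense in a locally compact Hausdorff topological inverse semigroup. The added points will turn out to lie in the path groupoid of Kumjian/Pask/Raeburn/Renault~\cite{KPRR}. The algebraic relation between this groupoid and $G(E)$ is well known (see \cite{Lenz,Paterson}), although the topology here is not the usual one. An earlier example of a topological inverse semigroup with $P_2$ as a proper dense discrete subsemigroup appears in~\cite{BG2}.

Let $E^\infty$ be the set of infinite paths $\xi=e_1e_2\cdots$, and let $\xi_n$ denote the prefix of $\xi$ of length $n$. The \emph{path groupoid} is
$$\GG=\{(x\zeta,|x|-|y|,y\zeta):\zeta\in E^\infty,\ x,y\in I_{s(\zeta)}\}.$$
For $g=(\xi,k,\eta)\in\GG$, put $g^{-1}=(\eta,-k,\xi)$. Also put $g[n]=\xi_{n+k}\eta_n^{-1}$ whenever removing $\xi_{n+k}$ from $\xi$ and $\eta_n$ from $\eta$ leaves the same infinite path. This is the case for all large $n$.

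A \emph{marking} of $E$ is a family $M=(M_\xi)_{\xi\in E^\infty}$ of subsets of $\N$ such that $M_{e\xi}=^*M_\xi+1$ whenever $e\in E^1$ and $r(e)=s(\xi)$. Equivalently, $M_\xi=^*M_\eta+k$ for all $(\xi,k,\eta)\in\GG$. Given a marking, let
$$S_M=G(E)\cup\{(\xi,k,\eta)\in\GG:M_\eta\text{ is infinite}\}.$$
We extend the multiplication of $G(E)$ by
$$(\xi,k,\eta)(\eta,l,\zeta)=(\xi,k+l,\zeta),\qquad xy^{-1}\cdot(y\xi,k,\eta)=(x\xi,k+|x|-|y|,\eta).$$
All other products with right factor in $\GG$ are $0$, and $g\rho=(\rho^{-1}g^{-1})^{-1}$ for $g\in S_M\cap\GG$ and $\rho\in G(E)$. We make every point of $G(E)$ isolated, and give $g=(\xi,k,\eta)$ the basic neighborhoods $\{g\}\cup\{g[n]:n\in M_\eta,\ n\geq m\}$, for large $m$.

\begin{lemma}\label{model}
For every marking $M$, the space $S_M$ is a locally compact Hausdorff topological inverse semigroup in which $G(E)$ is dense.
\end{lemma}

\begin{proof}
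The basic neighborhoods are compact and meet $G(E)$. For $g\neq h$, the sequences $(g[n])$ and $(h[n])$ have finitely many common terms, so $S_M$ is Hausdorff. Let $g=(\xi,k,\eta)$ and $h=(\eta',l,\zeta)$ be in $S_M$. Inversion is continuous at $g$, since $g[n]^{-1}=g^{-1}[n+k]$ and $M_\xi=^*M_\eta+k$.

For $\rho\in G(E)$ and large $n$, the product $\rho\,g[n]$ is $0$ if $\rho g=0$, and is $(\rho g)[n]$ otherwise. So multiplication is continuous at $(\rho,g)$, and hence at $(g,\rho)$. If $\eta\neq\eta'$, then $g[m]h[n]=g[m]h=g\,h[n]=0$ for large $m,n$. If $\eta=\eta'$, then for large $m,n$,
$$g[m]h=g\,h[n]=gh\quad\text{and}\quad g[m]h[n]=(gh)[\max\{m-l,n\}].$$
As $M_\eta=^*M_\zeta+l$, multiplication is continuous at $(g,h)$. Finally, inverse semigroups are defined by identities in multiplication and inversion, and these pass from $G(E)$ to $S_M$ by continuity.
\end{proof}

In the next two lemmas, $S$ is a locally compact Hausdorff topological inverse semigroup with $G(E)$ as a dense subsemigroup, and $T=S\setminus G(E)$. By \cite[Section 2.1 and Theorems 3 and 5]{MMMP}, $0$ is a zero of $S$, each nonzero element of $G(E)$ is isolated in $S$, and $T\cup\{0\}$ is an ideal. In particular, $\sigma\in T$ if and only if $\sigma^{-1}\sigma\in T$. The first lemma adapts the idea of lengthening paths along a cycle from \cite[Section 4]{MMMP}, and the second refines \cite[Proposition 16]{MMMP}.

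\begin{lemma}\label{escape}
Let $p$ be a path, $c$ a closed path with $s(c)=r(p)$, and $\gamma=pcp^{-1}$. Suppose that $\mu\in S$ is an idempotent in the closure of $pG(E)\setminus\{0\}$, and that $K$ is a compact neighborhood of $\mu$. Then there is $\tau\in K$ such that $\tau^{-1}\tau=\mu$ and $\gamma\tau$ is not in the interior of $K$.
\end{lemma}

\begin{proof}
Take a net $\rho_i\to\mu$ of nonzero elements of $K\cap pG(E)$. The set $\{\sigma\in S:\sigma^{-1}\sigma=\rho_i^{-1}\rho_i\}$ is closed and consists of isolated points, so it meets $K$ in a finite set. It contains the distinct elements $\gamma^n\rho_i$ ($n\in\N$). Hence one of these, say $\tau_i$, satisfies $\tau_i\in K$ and $\gamma\tau_i\notin K$. Since $\tau_i^{-1}\tau_i=\rho_i^{-1}\rho_i\to\mu$, any cluster point $\tau$ of $(\tau_i)$ is as required.
\end{proof}

\begin{lemma}\label{remainder}
The idempotents of $T$ can be indexed bijectively as $\mu_\xi$, with $\xi$ ranging over a set $\Xi\subseteq E^\infty$, so that the following hold. Here $T_{\xi,\eta}=\{\sigma\in S:\sigma\sigma^{-1}=\mu_\xi,\ \sigma^{-1}\sigma=\mu_\eta\}$.
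\begin{enumerate}
\item[$(1)$] $xx^{-1}\mu_\xi$ is $\mu_\xi$ if $x$ is a prefix of $\xi$, and is $0$ otherwise. Also, $\mu_\xi$ is a cluster point of $(\xi_n\xi_n^{-1})_{n\in\N}$, and $\mu_\xi\mu_\eta=0$ for $\xi\neq\eta$.
\item[$(2)$] If $g=(\xi,k,\eta)\in\GG$ and $\eta\in\Xi$, then $\xi\in\Xi$, and $\theta(g)=g[n]\mu_\eta$ is an element of $T_{\xi,\eta}$ that does not depend on $n$. Moreover, $\theta(gh)=\theta(g)\theta(h)$ whenever $h=(\eta,l,\zeta)\in\GG$.
\item[$(3)$] For $\xi,\eta\in\Xi$, the map $\pi(\sigma)=\mu_\xi\sigma\mu_\eta$ fixes $T_{\xi,\eta}$ pointwise, sends $g[n]$ to $\theta(g)$ for each $g=(\xi,k,\eta)\in\GG$, and sends all other elements of $S$ to $0$. These elements $\theta(g)$ are dense in $T_{\xi,\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mu\in T$ be an idempotent. Applying $\rho\mapsto\rho\rho^{-1}$ to a net in $G(E)\setminus\{0\}$ converging to $\mu$, we obtain a net $x_ix_i^{-1}\to\mu$, which eventually leaves each finite subset of $G(E)$. For any path $x$, eventually $x_i$ is not a prefix of $x$, and then $xx^{-1}x_ix_i^{-1}\in\{0,x_ix_i^{-1}\}$. Hence $xx^{-1}\mu\in\{0,\mu\}$.

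The paths $x$ with $xx^{-1}\mu=\mu$ are pairwise comparable and closed under taking prefixes. They eventually include $x_i$, since $x_ix_i^{-1}\mu\to\mu\neq0$. So they are the prefixes of an infinite path $\xi$, and $\mu$ is a cluster point of $(\xi_n\xi_n^{-1})$. If an idempotent $\nu\in T$ yields the same path, then $\xi_n\xi_n^{-1}\nu=\nu$ for all $n$, so $\mu\nu=\nu$, and by symmetry $\mu=\nu$. If $\nu$ yields a path $\eta\neq\xi$, then $\mu\nu=\mu\xi_n\xi_n^{-1}\eta_n\eta_n^{-1}\nu=0$ for large $n$.

\medskip

(2) Since $g[n+1]=g[n]\eta_{n+1}\eta_{n+1}^{-1}$, the element $\theta(g)$ is independent of $n$. Also $\theta(g)^{-1}\theta(g)=\mu_\eta$, so $\nu=\theta(g)\theta(g)^{-1}$ is an idempotent of $T$. It satisfies $\xi_m\xi_m^{-1}\nu=\nu$ for all large $m$, so $\xi\in\Xi$ and $\nu=\mu_\xi$. Applying this to $h^{-1}$ gives $\zeta\in\Xi$, and then $\theta(g)\theta(h)=g[m]\theta(h)=g[m]h[n]\mu_\zeta=\theta(gh)$.

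\medskip

(3) Each element of $T$ lies in some $T_{\xi',\eta'}$, so (1) gives the values of $\pi$ on $T$. By (1), $xy^{-1}\mu_\eta=0$ unless $\eta=y\zeta$ for some $\zeta$. In that case $xy^{-1}=g[|y|]$ for $g=(x\zeta,|x|-|y|,\eta)$, and $\pi(xy^{-1})=\mu_\xi\theta(g)$, which is $\theta(g)$ if $x\zeta=\xi$ and $0$ otherwise. The last claim follows from the continuity of $\pi$ and the density of $G(E)$.
\end{proof}

We shall use Weil's lemma \cite[Theorem 9.1]{HR}: a homomorphism from the discrete group $\Z$ to a locally compact Hausdorff group either has relatively compact image, or is a topological isomorphism onto its image.

\begin{theorem}\label{closure}
Let $E$ be any graph, and let $S$ be a locally compact Hausdorff topological inverse semigroup with $G(E)$ as a dense subsemigroup.
\begin{enumerate}
\item[$(1)$] There are a marking $M$ and a continuous isomorphism $S_M\to S$ that fixes $G(E)$ pointwise and restricts to a homeomorphism $S_M\setminus\{0\}\to S\setminus\{0\}$. Each $M_\xi$ is unique up to $=^*$.
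\item[$(2)$] If $\Omega$ is finite, then this isomorphism is a homeomorphism. In particular, $G(E)$ is discrete in $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $\xi,\eta\in\Xi$, let $\GG_{\xi,\eta}$ be the set of triples $(\xi,k,\eta)$ in $\GG$. We claim that $T_{\xi,\eta}$ is discrete, and that $\theta$ maps $\GG_{\xi,\eta}$ bijectively onto it.

Suppose first that $\xi=\eta$. The group $T_{\xi,\xi}$ is closed in $S$, and hence locally compact, and $\theta(\GG_{\xi,\xi})$ is dense in it. If $\GG_{\xi,\xi}$ is trivial, the claim follows. Otherwise $\GG_{\xi,\xi}\cong\Z$, and $\xi=pccc\cdots$ for some path $p$ and closed path $c$. Put $\gamma=pcp^{-1}$. Then $\gamma\mu_\xi=\theta(\xi,|c|,\xi)$, so $\gamma T_{\xi,\xi}=T_{\xi,\xi}$.

If $T_{\xi,\xi}$ were compact, it would lie in the interior of a compact subset $K$ of the open set $\{\sigma:\mu_\xi\sigma\mu_\xi\neq0\}$. By Lemma~\ref{remainder}(1), we could apply Lemma~\ref{escape} to $\mu_\xi$ and $K$. The resulting $\tau$ lies in $T\cap K$, and so in $T_{\xi,\xi}$, by Lemma~\ref{remainder}(3). But then $\gamma\tau$ is in the interior of $K$, a contradiction. So $T_{\xi,\xi}$ is not compact. By Weil's lemma, $\theta$ maps $\GG_{\xi,\xi}$ isomorphically onto a discrete subgroup. That subgroup is closed as well as dense, which proves the claim when $\xi=\eta$.

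In general, if $T_{\xi,\eta}\neq\emptyset$, then there is some $g\in\GG_{\xi,\eta}$, by Lemma~\ref{remainder}(3). Left multiplication by $g$ is a bijection $\GG_{\eta,\eta}\to\GG_{\xi,\eta}$, and left multiplication by $\theta(g)$ is a homeomorphism $T_{\eta,\eta}\to T_{\xi,\eta}$. The claim follows.

Now let $g=(\xi,k,\eta)\in\GG_{\xi,\eta}$. By the claim and Lemma~\ref{remainder}(3), $\pi^{-1}(\theta(g))$ is open, and consists of $\theta(g)$ and the isolated points $g[n]$. A compact neighborhood of $\theta(g)$ inside it has the form $\{\theta(g)\}\cup\{g[n]:n\in M(g)\}$, where $M(g)$ is infinite because $G(E)$ is dense. Its cofinite subsets containing $\theta(g)$ form a neighborhood base at $\theta(g)$. Put $M_\eta=M(\eta,0,\eta)$ for $\eta\in\Xi$, and $M_\eta=\emptyset$ for $\eta\notin\Xi$.

For fixed large $m$, the continuous maps $\sigma\mapsto\sigma^{-1}\sigma$ and $\sigma\mapsto g[m]\sigma$ interchange $\theta(g)$ with $\mu_\eta$, and $g[n]$ with $\eta_n\eta_n^{-1}$ for $n\geq m$. Hence $M(g)=^*M_\eta$. Likewise, continuity of inversion gives $M(g^{-1})=^*M(g)+k$. So $M_\xi=^*M_\eta+k$, and $M$ is a marking.

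Extending $\theta$ by the identity on $G(E)$ now gives a continuous bijection $S_M\to S$ that is a homeomorphism away from $0$. It is a homomorphism, by Lemma~\ref{model} and the density of $G(E)$. For uniqueness, note that $M_\eta$ is infinite exactly when $(\eta_n\eta_n^{-1})$ has a cluster point in $T$, and that the neighborhoods of this point then determine $M_\eta$ up to $=^*$.

\medskip

(2) We must show that $0$ is isolated in $S$. If not, then $0$ is in the closure of $G(E)\setminus\{0\}$. By Lemma~\ref{basic}(3), it is in the closure of $qG(E)\setminus\{0\}$ for some path $q$ with $r(q)\in\Ec$. Choose a closed path $c$ and a path $u$ from $a=s(c)$ to $r(q)$. Multiplying on the left by $uq^{-1}$ shows that $0$ is in the closure of $aG(E)\setminus\{0\}$. Apply Lemma~\ref{escape} with $p=a$, $\mu=0$, and any compact neighborhood $K$ of $0$. Then $\tau^{-1}\tau=0$, so $\gamma\tau=0$ is in the interior of $K$, a contradiction.
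\end{proof}

In particular, the groups shown in \cite[Theorem 18]{MMMP} to have dense cyclic subgroups are, when the closure is locally compact, either trivial or discrete and infinite cyclic. Up to topological isomorphism fixing $P_n$ pointwise, there are two possibilities for $S$ when $n=1$, and $2^{2^{\aleph_0}}$ when $2\leq n<\infty$. Indeed, in the latter case each of the $2^{\aleph_0}$ orbits of $\GG$ on $E^\infty$ can be marked independently by $\N$ or $\emptyset$.

By Theorem~\ref{count}, the conclusion of Theorem~\ref{closure}(2) fails whenever $\Omega$ is infinite, already for $S=G(E)$. For such graphs we do not determine the possible neighborhoods of $0$ when $S\neq G(E)$. Our last example shows that continuity of inversion, which was not assumed in Corollary~\ref{finite-case}, is needed here.

\begin{example}
Let $E$ consist of one vertex and one loop $e$, and mark its only infinite path by $\N$. Then $S_M\setminus\{0\}$ is a subsemigroup, and setting $d(e^me^{-n})=m-n$ and $d(\xi,k,\xi)=k$ defines a homomorphism from it to $\Z$, with compact open fibers. Keep the topology of $S_M\setminus\{0\}$, but give $0$ the basic neighborhoods $U_n=\{0\}\cup\{\sigma:d(\sigma)\geq n\}$. Each $U_n$ is compact, and the topology is Hausdorff. Multiplication is continuous, because $d$ is additive and locally constant. So $P_1$ is dense in an inverse semigroup with a locally compact Hausdorff semigroup topology, in which $e^n\to0$.
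\end{example}

\end{document}
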